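\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Qcat}{\operatorname{Qcat}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sinf}{\Sigma^{\infty}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Stable sections of Ganea fibrations]{Stable sections of Ganea fibrations and the category of products with spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cat X$ denote the Lusternik--Schnirelmann category of a finite complex $X$, and $\Qcat X$ its fibrewise stable approximation. Scheerer, Stanley, and Tanr\'e conjectured that these agree exactly when $X$ satisfies Ganea's equation $\cat(X\times S^k)=\cat X+1$ for all $k\geq 1$. Vandembroucq proved one implication.

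We show that the other is false, and that the two invariants can be arbitrarily far apart. For each $n$ there is a finite complex with $\Qcat X=1$ and $\cat X=n$ which satisfies Ganea's equation for all $k$. The lower bounds on category come from Miller's theorem on maps out of classifying spaces.

We also prove a corrected form of the conjecture: $\cat(X\times T^k)=\Qcat X+k$ for all large tori $T^k$. The same method bounds $\cat X$ by $\Qcat X+1$ times the logarithm of the dimension. It also gives, for each $k$, a finite complex whose category is unchanged on multiplying by a product of $k$ spheres.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cat X$ denote the Lusternik--Schnirelmann category of a connected CW complex $X$, normalized so that a point has category $0$. It is the least $n$ such that the $n^{th}$ Ganea fibration $G_nX\to X$ has a section. In 1971, T.~Ganea \cite{ganea} asked whether every finite complex satisfies
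\begin{equation}\label{ganea eq}
\cat(X\times S^k)=\cat X+1\quad\text{for all }k\geq 1.
\end{equation}
The rational version is true, by work of B.~Jessup \cite{jessup} and K.~Hess \cite{hess}. Jessup proved the formula for a linearized form of category, and Hess showed that linearizing does not change the category of a simply connected rational space. Integrally, N.~Iwase \cite{iwase1,iwase2} found counterexamples, built from Hopf invariants which die after suspension.

This left the problem of deciding which complexes satisfy (\ref{ganea eq}). H.~Scheerer, D.~Stanley, and D.~Tanr\'e \cite{sst} introduced an integral linearization for this purpose. One applies a base point free version of $Q=\Omega^\infty\Sinf$ to each fibre of $G_nX\to X$, and lets $\Qcat X$ be the least $n$ for which the resulting fibration has a section. Thus $\Qcat X\leq\cat X$. This invariant also gives lower bounds for Lagrangian intersections in cotangent bundles \cite{mv}. The conjecture of \cite{sst}, as stated in \cite{vdb}, is that for finite dimensional $X$
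\begin{equation}\label{sst conj}
\Qcat X=\cat X\quad\Longleftrightarrow\quad X\text{ satisfies (\ref{ganea eq})}.
\end{equation}
L.~Vandembroucq \cite{vdb} showed that $\Qcat(X\times S^k)=\Qcat X+1$, which gives the implication from left to right. To our knowledge the converse has remained open, and no finite complex was known with $\cat X-\Qcat X>1$.

Here we disprove (\ref{sst conj}), show that the difference is unbounded, and find the statement about products which does characterize the equality $\Qcat X=\cat X$.

\subsection{The Gap Theorem}

We begin by showing that $\Qcat$ alone gives no upper bound for $\cat$.

\begin{thm}\label{gap thm}
For every $N$ there is a $3$--connected finite complex $A$ with $\Qcat A=1$ and $\cat A>N$.
\end{thm}

The complex $A$ is the Thom space of a quaternionic line bundle whose Euler class in twisted stable cohomotopy vanishes. We bound its category using a theorem of C.~McGibbon \cite{mcgibbon} on mapping spaces out of infinite loop spaces, which rests on H.~Miller's solution of the Sullivan conjecture \cite{miller}.

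\begin{cor}\label{manifold cor}
For every $N$ there is a closed, simply connected, stably parallelizable manifold $M$ with $\Qcat M\leq 3$ and $\cat M>N$.
\end{cor}

\subsection{The Sphere Theorem}

Skeleta of the Ganea spaces of $A$ then give counterexamples to (\ref{sst conj}).

\begin{thm}\label{sphere thm}
For every $n\geq 1$ there is a $3$--connected finite complex $X$ with the following properties.
\begin{enumerate}
\item $\Qcat X=1$ and $\cat X=n$.
\item $\cat(X\times S^k)=n+1$ for all $k\geq 1$.
\end{enumerate}
\end{thm}

\begin{cor}
The conjecture of Scheerer, Stanley, and Tanr\'e fails for finite complexes of every category $n\geq2$.
\end{cor}

\subsection{The Dimension and Product Theorems}

Our remaining theorems are upper bounds. The first shows that the dimensions of these examples must grow at least exponentially with $n$.

\begin{thm}\label{dim thm}
If $X$ is a connected complex of dimension $d$, then
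$$\cat X\leq(\Qcat X+1)\lceil\log_2(d+1)\rceil.$$
\end{thm}

The second replaces the sum in the inequality $\cat(X\times Y)\leq \cat X+\cat Y$ by a maximum, at a logarithmic cost.

\begin{thm}\label{product thm}
Let $X$ and $Y$ be connected finite complexes, with $Y$ $(r-1)$--connected. If $t\geq1$ and $\dim X+\dim Y<2^tr$, then
$$\cat(X\times Y)\leq\max\{\cat X,\cat Y\}+t(\Qcat X+1)-1.$$
\end{thm}

Iwase's examples absorb one sphere without a change of category. From the Gap and Product Theorems we get complexes that absorb any given number of spheres.

\begin{cor}\label{absorb cor}
For every $k\geq1$ there are a $3$--connected finite complex $X$ and an integer $r\geq2$ such that $\cat(X\times Y)=\cat X$ for every $(r-1)$--connected finite complex $Y$ of dimension at most $kr$. In particular,
$$\cat\bigl(X\times(S^r)^k\bigr)=\cat X.$$
\end{cor}

\subsection{The Torus Theorem}

Lastly, $\Qcat$ can be recovered from ordinary category. Let $T^k=(S^1)^k$.

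\begin{thm}\label{torus thm}
If $X$ is a connected finite complex and $k\geq\dim X+2\cat X$, then
$$\cat(X\times T^k)=\Qcat X+k.$$
\end{thm}

So (\ref{sst conj}) becomes true for finite complexes once spheres are replaced by products of spheres.

\begin{cor}\label{corrected cor}
For a connected finite complex $X$, the following are equivalent.
\begin{enumerate}
\item $\Qcat X=\cat X$.
\item $\cat(X\times S^{l_1}\times\dots\times S^{l_k})=\cat X+k$ for all $k$ and all $l_1,\dots,l_k\geq1$.
\item $\cat(X\times T^k)=\cat X+k$ for all $k$.
\end{enumerate}
\end{cor}

The lower bound in the theorem, and the implication (1)$\Rightarrow$(2), are due to Vandembroucq.

We do not determine how fast the gap can grow with the dimension. Our proof of Theorem~\ref{gap thm} uses compactness and gives no bound on $\dim A$, and we do not know whether the logarithm in Theorem~\ref{dim thm} is sharp.

\subsection{Organization of the paper}

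Section 2 sets up fibrewise constructions and stable sections. Section 3 reviews the Ganea fibrations and characterizes the simply connected spaces with $\Qcat\leq1$. The Gap and Sphere Theorems are proved in sections 4 and 5. Section 6 contains a connectivity doubling lemma and its consequences, the Dimension and Product Theorems. The Torus Theorem follows in section 7. An appendix derives the case of McGibbon's theorem that we use from Miller's theorem.

\section{Background material on fibrewise spaces and spectra}

The material in this section is standard. All spaces have the homotopy type of CW complexes, and all fibres, pullbacks, pushouts, and colimits are homotopy ones. A map is $c$--connected if its fibres are $(c-1)$--connected, and $(-1)$--connected means nonempty. By obstruction theory, a map from a complex of dimension at most $c$ lifts through any $c$--connected map.

\subsection{Spaces over $X$}

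A space $E\to X$ over $X$ is the same as a functor $x\mapsto E_x$ from the $\infty$--groupoid $X$ to spaces. Colimits of spaces over $X$ are computed fibrewise, and any homotopy functor of unbased spaces can be applied fibrewise. A map over $X$ is understood to include a homotopy between the two projections.

The fibrewise join $E*_XE'$ is the pushout of $E\leftarrow E\times_XE'\to E'$. Its fibres are the joins $E_x*E'_x$. We write $E^{*t}$ for the $t$--fold fibrewise join. Joining with a nonempty space raises the connectivity of a space, or of a map, by at least one.

\subsection{Local systems of spectra}

A local system on $X$ is a functor from $X$ to spectra; see \cite{abg}. We write $\Sph_X$ for the constant system at the sphere spectrum. For $E$ over $X$, we write $\Sinf_XE$ for the system $x\mapsto\Sinf_+E_x$, so that $\colim\Sinf_XE=\Sinf_+E$.

Suppose that $X$ is connected, with base point $i:*\to X$. The functor $i^*$, which takes the fibre at the base point, has a left adjoint $i_!$. One has
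$$i^*i_!V\simeq\Sinf_+\Omega X\wedge V,\qquad \colim i_!V\simeq V,\qquad i_!V\wedge L\simeq i_!(V\wedge i^*L).$$
We call a system \emph{induced} if it is equivalent to some $i_!V$.

\begin{lem}\label{induced lem}
Let $L$ be an induced system and $L'$ any system.
\begin{enumerate}
\item $L\wedge L'$ is induced.
\item The natural map $i^*L\to\colim L$ has a right inverse.
\item A map $f:L\to L'$ is null if $i^*f$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the third formula above. The unit $V\to i^*i_!V$ gives the right inverse in (2). For (3), the adjoint of $f$ is the composite of this unit with $i^*f$.
\end{proof}

\begin{lem}\label{cone lem}
If a space $E'$ over $X$ is obtained from $E$ by attaching a cone $CW$, then the cofibre of $\Sinf_XE\to\Sinf_XE'$ is induced.
\end{lem}

\begin{proof}
This is also the cofibre of $\Sinf_XW\to\Sinf_XCW$. As $CW\to X$ factors through the base point, the latter map is $i_!$ applied to $\Sinf_+W\to\Sinf_+CW$.
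\end{proof}

\subsection{Euler classes and stable sections}

For an unbased space $F$, let $QF$ be the fibre of $\Omega^\infty\Sinf_+F\to\Omega^\infty\Sph$ over the unit. There is a natural map $F\to QF$, which a choice of base point identifies with the usual map $F\to\Omega^\infty\Sinf F$. Let $Q_XE$ be the result of applying $Q$ fibrewise to $E\to X$.

\begin{defn}
A \emph{stable section} of $E\to X$ is a section of $Q_XE\to X$. The \emph{Euler class} $e(E)$ is the second map in the cofibre sequence
$$\Sinf_XE\longrightarrow\Sph_X\xrightarrow{e(E)}\T(E).$$
\end{defn}

This is the stable cohomotopy Euler class, as used for example by Klein and Williams \cite{kw}. A stable section is the same as a right inverse to $\Sinf_XE\to\Sph_X$, so one exists if and only if $e(E)$ is null. Stable sections pull back along maps of base spaces, and push forward along maps $E\to E'$ over $X$. Since the cofibre of a pushout product is the smash product of the cofibres,
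\begin{equation}\label{euler join}
\T(E*_XE')\simeq\T(E)\wedge\T(E'),\qquad e(E*_XE')\simeq e(E)\wedge e(E').
\end{equation}

\begin{lem}\label{union lem}
Let $X$ be the pushout of $X_1\leftarrow X_0\to X_2$, and let $E_1$ and $E_2$ be spaces over $X$. If $E_j$ has a stable section over $X_j$ for $j=1,2$, then $E_1*_XE_2$ has a stable section.
\end{lem}

\begin{proof}
Regard $X_j$ as a space over $X$. By adjunction, the hypothesis says that $\Sinf_XX_j\to\Sph_X$ lifts to $\Sinf_XE_j$. Hence $e(E_j)$ factors through $e(X_j)$. By (\ref{euler join}), $e(E_1*_XE_2)$ factors through $e(X_1*_XX_2)$. The last class is null, because $X_0\to X_1\times_XX_2$ induces a section $X\to X_1*_XX_2$.
\end{proof}

\section{The Ganea fibrations}

\subsection{Definitions and basic properties}

The facts recalled in this subsection can be found in \cite{clot}. For a connected based space $X$, let $G_0X=*$, viewed as a space over $X$, and let
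$$p_n:G_nX=(G_0X)^{*(n+1)}\longrightarrow X.$$
This is natural in $X$, and the fibre is $F_nX=(\Omega X)^{*(n+1)}$. For $n\geq1$, the space $F_nX$ is a suspension, the inclusion $F_{n-1}X\to F_nX$ is null, and
$$G_nX\simeq G_{n-1}X\cup CF_{n-1}X.$$
In particular $p_1$ is the evaluation $\Sigma\Omega X\to X$.

One has $\cat X\leq n$ if and only if $p_n$ has a section. In that case every map $X\to Y$ lifts to $G_nY$. A space dominated by $X$ has category at most $\cat X$, and an $(r-1)$--connected complex $X$ has $\cat X\leq(\dim X)/r$.

A \emph{cone filtration} is a sequence of complexes $*=V_0\subset V_1\subset\dots\subset V_k$ in which $V_j$ is obtained from $V_{j-1}$ by attaching a family of cones on nonempty complexes. It forces $\cat V_k\leq k$. We use models in which $G_0X\subset G_1X\subset\cdots$ is a cone filtration.

\begin{defn}[\cite{sst}]
$\Qcat X$ is the least $n$ such that $p_n$ has a stable section.
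\end{defn}

Write $e_X:\Sph_X\to\T_X$ for the Euler class of $G_0X$. By (\ref{euler join}), $\Qcat X\leq n$ if and only if $e_X^{\wedge(n+1)}$ is null. Since $\Sinf_XG_0X=i_!\Sph$, the map $i^*e_X$ is null, and any map $\Sph_X\to L$ which is null at the base point factors through $e_X$. If $\Qcat X=0$ then $\Sinf_+X$ is a retract of $\Sph$, so $X$ is acyclic.

\subsection{Two lemmas on sections}

\begin{lem}\label{skeleton lem}
Let $X$ be the $d$--skeleton of a simply connected complex $Y$, with $d\geq2$, and let $n\geq1$. If $\cat Y\leq n$ then $\cat X\leq n$. If $\Qcat Y\leq n$ then $\Qcat X\leq n$.
\end{lem}

\begin{proof}
The map $\Omega X\to\Omega Y$ is $(d-1)$--connected. As $n\geq1$, the map $F_nX\to F_nY$ is $d$--connected, and hence so is $QF_nX\to QF_nY$. Therefore the restriction to $X$ of a section, or stable section, of $G_nY$ lifts to one of $G_nX$.
\end{proof}

\begin{lem}\label{compatible lem}
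Let $s$ be a section of $G_nX\to X$, with $n\geq1$. For every $m\geq0$, the composite
$$G_mX\xrightarrow{p_m}X\xrightarrow{s}G_nX\subset G_{n+m}X$$
is homotopic over $X$ to the inclusion.
\end{lem}

\begin{proof}
For $m=0$ this holds because $F_nX$ is connected. Let $m\geq1$. Both maps take values in $G_{n+m-1}X$, and by induction their restrictions to $G_{m-1}X$ are homotopic there. Over the cone $CF_{m-1}X$ the Ganea fibrations become trivial. So the obstruction to extending the homotopy is a map $\Sigma F_{m-1}X\to F_{n+m-1}X$, and this becomes null in $F_{n+m}X$.
\end{proof}

\subsection{Spaces with $\Qcat\leq1$}

\begin{prop}\label{qcat one prop}
For a simply connected space $Y$, the following are equivalent.
\begin{enumerate}
\item $\Qcat Y\leq1$.
\item $\Sinf_+p_1:\Sinf_+G_1Y\to\Sinf_+Y$ has a right inverse.
\item $\T_Y$ is induced.
\end{enumerate}
\end{prop}

\begin{proof}
Taking the colimit of a stable section shows that (1) implies (2).

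Assume (2). Then the reduced map $\Sinf p_1$ also has a right inverse $\sigma$. By Lemma~\ref{cone lem}, the cofibre of $\Sinf_YG_0Y\to\Sinf_YG_1Y$ is induced, and taking colimits identifies it as $i_!\Sinf G_1Y$. It maps to $\T_Y$ by a map with colimit $\Sinf p_1$. Precomposing with $i_!\sigma$ gives a map $i_!\Sinf Y\to\T_Y$ whose cofibre $L$ is bounded below and has zero colimit. Since $Y$ is simply connected, a lowest nonzero homotopy group of $i^*L$ would survive to $\colim L$. Hence $L\simeq0$, which proves (3).

Assume (3). The map $1\wedge e_Y:\T_Y\to\T_Y\wedge\T_Y$ is null at the base point, and so is null by Lemma~\ref{induced lem}(3). Thus $e_Y\wedge e_Y$ is null, which is (1).
\end{proof}

\begin{cor}\label{ganea space cor}
If $A$ is simply connected and $\Qcat A\leq1$, then $\Qcat G_nA\leq1$ for all $n\geq1$.
\end{cor}

\begin{proof}
The space $G=G_nA$ is simply connected. Let $L=\Sigma^{-1}\T_A^{\wedge(n+1)}$, which is induced by the proposition and Lemma~\ref{induced lem}(1). The cofibre sequence $L\to\Sinf_AG\to\Sph_A$ has colimit
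$$\colim L\longrightarrow\Sinf_+G\longrightarrow\Sinf_+A.$$
The second map has a right inverse which factors through $\Sinf_+G_1A$. In particular $\Sinf_+G\simeq\colim L\vee\Sinf_+A$. The restriction of the first map to $i^*L$ factors through $\Sinf_+F_nA$. By Lemma~\ref{induced lem}(2), the first map itself does too. Consequently
$$\Sinf_+F_nA\vee\Sinf_+G_1A\longrightarrow\Sinf_+G$$
has a right inverse. Both $F_nA$ and $G_1A$ are suspensions, so their maps to $G$ lift to $G_1G$. Thus $G$ satisfies condition (2) of the proposition.
\end{proof}

\section{The Gap Theorem}

\subsection{The universal bundle with a stable section}

Let $\widehat S$ denote the Bousfield--Kan $2$--completion \cite{bk} of a sphere $S$ of dimension at least $2$. We need the following case of McGibbon's theorem on infinite loop spaces \cite{mcgibbon}. A proof is included in Appendix~\ref{appendix}.

\begin{thm}[McGibbon]\label{mcgibbon thm}
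The inclusion of the constant maps $\widehat S\to\Map(QS^3,\widehat S)$ is an equivalence.
\end{thm}

Let $B=\mathbb HP^\infty$, so that $G_0B\to B$ is the universal principal $S^3$--bundle. Put
$$f:Z=Q_B(G_0B)\longrightarrow B.$$
The fibre of $f$ is $QS^3$. The diagonal of $Z$ gives a stable section of $f^*G_0B$.

The map $G_0B\to Z$ is $S^3\to QS^3$ on fibres, and $G_0B$ is contractible. So $Z$ is simply connected, and the groups $\pi_jZ\cong\pi_j(QS^3,S^3)$ are finite. Hence the reduced integral cohomology groups of $Z$ are finite, and we may take $Z$ to be a complex with finite skeleta $Z^{(d)}$.

\begin{prop}\label{no lift prop}
For every $N$ there is a $d\geq2$ such that the restriction of $f$ to $Z^{(d)}$ does not lift to $G_NB$.
\end{prop}

\begin{proof}
The fibre of $G_NB\to B$ is the sphere $S=S^{4N+3}$.

We first show that $f$ itself does not lift. Let $\widehat G\to B$ be the fibrewise $2$--completion of $G_NB$. A lift of $f$ would give a map $Z\to\widehat G$ over $B$, that is, a section of the space over $B$ with fibres $\Map(Z_b,\widehat G_b)$. By Theorem~\ref{mcgibbon thm}, the constant maps identify this space with $\widehat G$. So $\widehat G\to B$ would have a section.

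Now let $x$ generate $H^4(B;\Z/2)$. Then $x^{N+1}$ is nonzero, but it pulls back to zero on $G_NB$, since $\cat G_NB\leq N$. The map $G_NB\to\widehat G$ is a mod $2$ homology equivalence on fibres, and hence on total spaces. So $x^{N+1}$ pulls back to zero on $\widehat G$, and there is no section.

Next, let $\Lambda_d$ be the set of vertical homotopy classes of lifts over $Z^{(d)}$. For $d\geq4N+4$, all the groups $H^j(Z^{(d)};\pi_jS)$ are finite. Indeed $\pi_jS$ is finite unless $j=4N+3$, and in that degree $Z^{(d)}$ has the cohomology of $Z$. By obstruction theory, $\Lambda_d$ is finite for these $d$. If all these sets were nonempty, their inverse limit would be nonempty. By homotopy extension, an element of the limit would give a lift over all of $Z$. So some $\Lambda_d$ is empty.
\end{proof}

The descent from $Z$ to $B$ in this proof is a form of Zabrodsky's lemma (see \cite{miller}). McGibbon and M{\o}ller \cite{mm} used Miller's theorem in a related way to study connected covers of finite complexes.

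\subsection{Passing to the Thom space}

\begin{proof}[Proof of Theorem~\ref{gap thm}]
Let $K=Z^{(d)}$ be as in Proposition~\ref{no lift prop}, and let $E\to K$ be the pullback of $G_0B$. Define
$$A=K\cup CE.$$
This is the Thom space of a quaternionic line bundle over a finite complex, so it is finite and $3$--connected.

The composite $E\to K\to B$ is null, so $f|_K$ extends over $A$. If $\cat A\leq N$, the extension would lift to $G_NB$, contrary to the choice of $K$. Thus $\cat A>N$.

The composite $E\to K\to A$ is null as well, so $E$ maps over $K$ to the restriction of $G_0A$. Since $E\to K$ has a stable section, $G_0A$ has a stable section over $K$. It has an actual section over the cone $CE$. By Lemma~\ref{union lem}, $G_1A=G_0A*_AG_0A$ has a stable section. Finally, $A$ is not acyclic, so $\Qcat A=1$.
\end{proof}

\begin{rem}
Using all of $Z$ in place of $K$ gives a complex of finite type, rationally equivalent to $S^4$, with $\Qcat=1$ and infinite category.
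\end{rem}

\begin{proof}[Proof of Corollary~\ref{manifold cor}]
Let $U\simeq A$ be a compact smooth regular neighborhood in a Euclidean space of high dimension, and let $M=\partial(U\times I)$ be its double. This manifold is simply connected and stably parallelizable. It retracts onto $U$, so $\cat M>N$. By naturality, $G_1M$ has a stable section over each of the two copies of $U$. So $G_3M=G_1M*_MG_1M$ has a stable section, by Lemma~\ref{union lem}.
\end{proof}

\section{The Sphere Theorem}

We will show that a Ganea space $G_nA$, and each sufficiently large skeleton of it, satisfies (\ref{ganea eq}) whenever $n<\cat A$. The starting point is a property of the holonomy action on Ganea fibres. In the next lemma, homology has coefficients in any field.

\begin{lem}\label{holonomy lem}
Let $A$ be connected, and let $\pi:X\to A$ have fibre $\Phi$. Let $n,k\geq1$, and let
$$\lambda:X\times S^k\longrightarrow G_n(A\times S^k)$$
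be a lift of $\pi\times1$. Then the induced map of fibres $\Phi\to F_n(A\times S^k)$ is zero on reduced homology.
\end{lem}

\begin{proof}
Write $Y=A\times S^k$ and $R=H_*(\Omega S^k)$. The ring $R$ is a polynomial ring on one generator, or a Laurent polynomial ring if $k=1$. In either case it is a domain with nonzero augmentation ideal. It acts, through $H_*(\Omega Y)=H_*(\Omega A)\otimes R$, on the homology of the fibre of any space over $Y$, and maps over $Y$ induce $R$--linear maps.

The space $X\times S^k$ over $Y$ is pulled back from $A$. So the augmentation ideal of $R$ annihilates $\widetilde H_*(\Phi)$.

On the other hand, $F_{n-1}Y\to F_nY$ is null, so $\widetilde H_*(F_nY)$ is a submodule of $H_*(F_nY,F_{n-1}Y)$. By Lemma~\ref{cone lem}, the latter is the homology of the fibre of an induced system. It is therefore free over $H_*(\Omega Y)$, and so free over $R$. Any map from a torsion module to a submodule of a free module is zero.
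\end{proof}

If $A$ is a simply connected finite complex, then $G_nA$ is simply connected and of finite type. We give it a cell structure with finite skeleta.

\begin{thm}\label{general sphere thm}
Let $A$ be a simply connected finite complex with $\cat A>n\geq1$. Let $X$ be the $d$--skeleton of $G_nA$, where $d>\dim A$. Then $\cat X=n$, and $\cat(X\times S^k)=n+1$ for all $k\geq1$.
\end{thm}

\begin{proof}
Lemma~\ref{skeleton lem} gives $\cat X\leq n$. Since $\cat(X\times S^k)\leq\cat X+1$, it is enough to rule out $\cat(X\times S^k)\leq n$. Suppose that this inequality holds for some $k$.

Let $\pi:X\to A$ be the restriction of $p_n$, and $\Phi$ its fibre. The inclusion $X\subset G_nA$ induces a $d$--connected map $\Phi\to F_nA$. In particular $\Phi$ is simply connected.

By our assumption, $\pi\times1$ has a lift $\lambda$ as in Lemma~\ref{holonomy lem}. The composite
$$X\times *\xrightarrow{\lambda}G_n(A\times S^k)\longrightarrow G_nA$$
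is a map over $A$. By that lemma, it is zero on the reduced homology of fibres, with coefficients in any field. As $\dim X\leq d$, it lifts through the inclusion $X\subset G_nA$. We obtain a self map $s:X\to X$ over $A$ which is zero on $\widetilde H_j(\Phi)$ for all $j<d$ and all coefficient fields.

Let $X_\infty\to A$ be the telescope of $s$, formed in spaces over $A$. Its fibre $\Phi_\infty$ is the telescope of the self map of $\Phi$. So $\Phi_\infty$ is simply connected, and its reduced homology with coefficients in $\mathbb Q$ and in each $\Z/p$ vanishes below degree $d$. By the universal coefficient and Hurewicz theorems, $\Phi_\infty$ is $(d-2)$--connected.

Since $\dim A\leq d-1$, the map $X_\infty\to A$ has a section. Since $A$ is finite, the section factors through a finite stage of the telescope. Thus $X$ dominates $A$, and $\cat A\leq n$. This is a contradiction.
\end{proof}

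\begin{proof}[Proof of Theorem~\ref{sphere thm}]
Take $A$ from Theorem~\ref{gap thm} with $N=n$, and let $X$ be as in Theorem~\ref{general sphere thm}. Then $X$ is finite and $3$--connected, and has the required values of $\cat X$ and $\cat(X\times S^k)$. Corollary~\ref{ganea space cor} and Lemma~\ref{skeleton lem} give $\Qcat X\leq1$. Equality holds because $X$ is simply connected and not contractible.
\end{proof}

\section{The Dimension and Product Theorems}

\subsection{Doubling connectivity}

All our upper bounds come from repeated use of the Freudenthal theorem, in the following form.

\begin{lem}\label{doubling lem}
Let $E\to X$ have a stable section, and let $D\to X$ have $(r-2)$--connected fibres, where $r\geq1$. If $\dim X<2^tr$, then $D*_XE^{*t}\to X$ has a section.
\end{lem}

\begin{proof}
The fibres of $E$ are nonempty, because $Q\emptyset=\emptyset$. So $J=D*_XE$ has $(r-1)$--connected fibres. By the Freudenthal theorem, $J\to Q_XJ$ is $(2r-1)$--connected. The map $E\to J$ gives $J$ a stable section $X\to Q_XJ$. Form the pullback
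$$D_1=X\times_{Q_XJ}J.$$
Then $D_1\to X$ has $(2r-2)$--connected fibres, and $D_1$ maps over $X$ to $D*_XE$.

Repeat with $D_1$ in place of $D$, and so on. After $t$ steps we have a map $D_t\to D*_XE^{*t}$ over $X$, where $D_t\to X$ has $(2^tr-2)$--connected fibres. As $\dim X\leq2^tr-1$, the map $D_t\to X$ has a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim thm}]
Let $q=\Qcat X$ and $t=\lceil\log_2(d+1)\rceil$. Apply the lemma with $D=G_0X$, $E=G_qX$, and $r=1$. Then $D*_XE^{*t}=G_{t(q+1)}X$ has a section.
\end{proof}

\subsection{The Product Theorem}

We prove a relative version, which will also be used for tori.

\begin{thm}\label{relative product thm}
Let $X$ be a connected finite complex with $\Qcat X\leq q$ and $\cat X\leq n$, where $n\geq1$. Let $(Y,Y')$ be a pair of connected finite complexes, and let $r,t\geq1$. Assume the following.
\begin{enumerate}
\item The inclusion $Y'\subset Y$ is $(r-1)$--connected.
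\item The pair $(Y,Y')$ is dominated by $(V_k,V_j)$, for some cone filtration $V_0\subset\dots\subset V_k$ and some $j\leq k$.
\item $\dim X+\dim Y<2^tr$.
\end{enumerate}
Then $\cat(X\times Y)\leq\max\{n+j,k\}+t(q+1)-1$.
\end{thm}

\begin{proof}
Put $m=t(q+1)-1$. We apply Lemma~\ref{doubling lem} over $X\times Y$, with $D=X\times Y'$ and $E=G_qX\times Y$. Here $E^{*t}=G_mX\times Y$, and its fibrewise join with $D$ is the pushout $M$ of
\begin{equation}\label{span M}
X\times Y'\longleftarrow G_mX\times Y'\longrightarrow G_mX\times Y.
\end{equation}
By the lemma, $M$ dominates $X\times Y$.

Let $W\subset G_{n+m}X\times V_k$ be the pushout of the inclusions
\begin{equation}\label{span W}
G_{n+m}X\times V_j\longleftarrow G_mX\times V_j\longrightarrow G_mX\times V_k.
\end{equation}
Choose maps of pairs $\alpha:(Y,Y')\to(V_k,V_j)$ and $\beta:(V_k,V_j)\to(Y,Y')$ with $\beta\alpha\simeq1$. Choose a section $s:X\to G_nX\subset G_{n+m}X$. By Lemma~\ref{compatible lem}, the maps $s\times\alpha$, $1\times\alpha$, $1\times\alpha$ form a homotopy commutative diagram from (\ref{span M}) to (\ref{span W}). The maps $p_{n+m}\times\beta$, $1\times\beta$, $1\times\beta$ form one in the other direction. The composite is an equivalence on each of the three terms. So the induced composite $M\to W\to M$ is an equivalence, and $W$ dominates $X\times Y$.

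It remains to bound $\cat W$, which we do as in the usual proof of the product inequality (compare \cite{iwase1}). Let $W_l$ be the union of those products $G_aX\times V_b$ with $a+b\leq l$ for which either $a\leq n+m$ and $b\leq j$, or $a\leq m$ and $b\leq k$. For any two cones there is an identification
$$(CF\times CF',\;F\times CF'\cup CF\times F')\cong(C(F*F'),\;F*F').$$
So the $W_l$ form a cone filtration of $W$, of length $\max\{n+m+j,\,m+k\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product thm}]
We may assume that $\cat X\geq1$. If $k=\cat Y$, then $(Y,*)$ is dominated by $(G_kY,G_0Y)$. Apply Theorem~\ref{relative product thm} with $j=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{absorb cor}]
Choose $l\geq1$ so large that $t=\lceil\log_2(lk+1)\rceil$ satisfies $2t\leq l$. By Theorem~\ref{gap thm}, there is a $3$--connected finite complex $X_0$ with $\Qcat X_0=1$ and $n=\cat X_0\geq lk$. Fix $r>\dim X_0$.

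Suppose that no $3$--connected finite complex has the required property for this $r$. Then we can choose in turn $(r-1)$--connected finite complexes $Y_1,\dots,Y_l$, each of dimension at most $kr$, such that $X_i=X_{i-1}\times Y_i$ has larger category than $X_{i-1}$. Hence $\cat X_l\geq n+l$.

But $Y=Y_1\times\dots\times Y_l$ is $(r-1)$--connected of dimension at most $lkr$. So $\cat Y\leq lk\leq n$, and $\dim X_0+\dim Y<(lk+1)r\leq2^tr$. Theorem~\ref{product thm} now gives $\cat X_l\leq n+2t-1<n+l$, a contradiction.
\end{proof}

\section{The Torus Theorem}

The lower bound is one half of Vandembroucq's formula \cite{vdb}. We include a proof in terms of Euler classes.

\begin{lem}[Vandembroucq]\label{vdb lem}
If $X$ is a connected finite complex and $l\geq1$, then $\Qcat(X\times S^l)\geq\Qcat X+1$.
\end{lem}

\begin{proof}
Let $Y=X\times S^l$ and $N=\Qcat Y$. Let $\theta:\Sph_Y\to\Sigma^l\Sph_Y$ be the stable cohomotopy class of the projection to $S^l$. Both $\theta$ and the pullback of $e_X$ are null at the base point, so both factor through $e_Y$. As $e_Y^{\wedge(N+1)}$ is null, so is the external product $e_X^{\wedge N}\wedge\theta$.

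For any local system $L$ on $X$, the splitting $\Sinf_+S^l\simeq\Sph\vee\Sigma^l\Sph$ shows that external product with $\theta$ is injective on homotopy classes of maps $\Sph_X\to L$. Hence $e_X^{\wedge N}$ is null. This forces $N\geq1$ and $\Qcat X\leq N-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus thm}]
Let $q=\Qcat X$ and $n=\cat X$. By the lemma,
$$\cat(X\times T^k)\geq\Qcat(X\times T^k)\geq q+k.$$
The reverse inequality is clear if $n=0$, so let $n\geq1$. The skeleta of the product cell structure on $T^k$ form a cone filtration. Let $Y=T^k$, and let $Y'$ be its $j$--skeleton, where $j=k-n$. The inclusion $Y'\subset Y$ is $j$--connected, and the hypothesis on $k$ gives
$$\dim X+k\leq2k-2n<2(j+1).$$
So Theorem~\ref{relative product thm} applies with $r=j+1$ and $t=1$, and gives $\cat(X\times T^k)\leq k+q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corrected cor}]
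By Lemma~\ref{vdb lem} and the product inequality,
$$\Qcat X+k\leq\cat(X\times S^{l_1}\times\dots\times S^{l_k})\leq\cat X+k.$$
So (1) implies (2). Condition (3) is a special case of (2), and it implies (1) by Theorem~\ref{torus thm}.
\end{proof}

\appendix
\section{A proof of McGibbon's theorem for $QS^3$}\label{appendix}

We deduce Theorem~\ref{mcgibbon thm} from Miller's theorem by a standard argument. Call a connected space $W$ \emph{negligible} if $\widehat S\to\Map(W,\widehat S)$ is an equivalence. Miller's theorem \cite{miller}, in its $2$--complete form, says that $BG$ is negligible for every finite group $G$.

Negligible spaces are closed under sequential colimits. As $\widehat S$ is $2$--complete, negligibility is also invariant under mod $2$ homology equivalences. Thus $B\Sigma_\infty$ and $B(\Z/2^\infty)$ are negligible. There is a homology equivalence from $B\Sigma_\infty$ to the base component $\Omega_0^\infty\Sph$, by the Barratt--Priddy--Quillen theorem \cite{bp}. There is also a mod $2$ homology equivalence $B(\Z/2^\infty)\to K(\Z,2)$. So $\Omega^\infty_0\Sph$ and $K(\Z,2)$ are negligible.

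Now let $W\to W'$ be a map of connected spaces with negligible fibre. The space $\Map(W,\widehat S)$ is the space of sections of a fibration over $W'$ with fibres $\Map(W_w,\widehat S)$. Hence
$$\Map(W',\widehat S)\longrightarrow\Map(W,\widehat S)$$
is an equivalence. This is Zabrodsky's lemma. It follows that $W$ is negligible if and only if $W'$ is. Applied to a path fibration, this shows that a simply connected space is negligible if its loop space is.

Consequently $K(\Z,3)$ is negligible. So is the $3$--connected cover $QS^3\langle3\rangle$, whose triple loop space is $\Omega_0^\infty\Sph$. The fibration
$$QS^3\langle3\rangle\longrightarrow QS^3\longrightarrow K(\Z,3)$$
then shows that $QS^3$ is negligible.

\end{document}
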